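# The maximum number of shorter cycles in a graph with a forbidden cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu determined $\mathrm{ex}(n,C_r,C_s)$ asymptotically for even $4\le r<s$, and Han and Chen then determined it exactly for large $n$. We extend the exact result to odd cycles. We find the exact value and the unique extremal graph for all odd $5\le r<s$, and for all odd $5\le r\le s-3$ when $s$ is even and larger than an absolute constant. For even $s$ and $r=s-1$, the same graph does not even give the right order of magnitude.

## 1. Introduction

Let $\mathrm{ex}(n,C_r,C_s)$ be the maximum number of $r$-cycles in an $n$-vertex graph with no $s$-cycle. Write $N(G)$ for the number of $r$-cycles in $G$, and put
$$\ell=\lfloor r/2\rfloor,\qquad K=\lfloor (s-1)/2\rfloor,\qquad (x)_i=x(x-1)\cdots(x-i+1).$$
Let $H_{n,s}$ be the join of a clique of order $K$ and an independent set of order $n-K$, with one edge added to the independent set if $s$ is even. It has no cycle of length $s$ or more.

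### Previous results

Let $4\le r<s$. If $r$ is even and $s$ is odd, complete bipartite graphs give order $n^r$; we do not consider this dense case. In the other three parity cases, Gishboliner and Shapira [GS] proved that $\mathrm{ex}(n,C_r,C_s)=\Theta_r(s^{\lceil r/2\rceil}n^\ell)$.

For $r$ and $s$ both even, Gerbner, Győri, Methuku and Vizer [GGMV] found the leading constant when $r=4$, and Liu and Wu [LW] found it for all $r$. Chen and Deng [CD] solved the case $(r,s)=(6,8)$ exactly. The strongest result is due to Han and Chen [HC]: for all even $4\le r<s$ and large $n$, the unique extremal graph is $H_{n,s}$.

For odd $r\ge5$, to our knowledge, even the leading constant was unknown. Zhao and Wang [ZW] proved that $H_{n,s}$ is extremal for $4\le r\le s-2$ under the much stronger assumption that *all* cycles of length at least $s$ are forbidden.

### Results

**Theorem 1.** *There is an absolute constant $s_0$ with the following property. Let $4\le r\le s-2$, and suppose that*

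* *(a) $r$ and $s$ are even, or*
* *(b) $r$ and $s$ are odd, or*
* *(c) $r$ is odd, $s$ is even and $s\ge s_0$.*

*Then for all sufficiently large $n$, the graph $H_{n,s}$ is the unique $n$-vertex $C_s$-free graph with the maximum number of $r$-cycles.*

Counting the cycles of $H_{n,s}$ by their number $i$ of vertices outside the clique gives
$$\mathrm{ex}(n,C_r,C_s)=\sum_{i=0}^{\ell}\frac{(K)_{r-i}}{2(r-i)}\binom{r-i}{i}(n-K)_i+\mathbf 1_{s\text{ even}}\sum_{i=2}^{\lceil r/2\rceil}(K)_{r-i}\binom{r-i-1}{i-2}(n-K-2)_{i-2}.$$
For example, $\mathrm{ex}(n,C_5,C_7)=3(n-3)(n-4)$ for large $n$. In general the leading term is $(\Lambda/\kappa)n^\ell$, where
$$(\Lambda,\kappa)=\big((K)_\ell,\,2\ell\big)\ \text{ for even }r,\qquad (\Lambda,\kappa)=\big((K)_{\ell+1},\,2\big)\ \text{ for odd }r.$$

**Parts (b) and (c) are new.** Part (a) is the Han–Chen theorem, which our proof covers at almost no extra cost. Since $s_0$ does not depend on $r$, only finitely many pairs with $4\le r\le s-2$ remain open outside the dense case. We have not computed $s_0$. We also do not determine the case $r=s-1$, but we show that it must be excluded from Theorem 1.

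**Proposition 2.** *For $K\ge2$,*
$$\mathrm{ex}(n,C_{2K+1},C_{2K+2})\ge\Big(\frac{(K-1)!}{4}-o(1)\Big)n^K,$$
*whereas $H_{n,2K+2}$ has only $O(n^{K-1})$ copies of $C_{2K+1}$.*

*Proof.* A $(2K+1)$-cycle of $H_{n,2K+2}$ uses the whole clique and the extra edge. This gives the second claim.

For the first, take $K$-sets $A_1,A_2$ with $A_1\cap A_2=\{v\}$. Split the other vertices equally into $B_1,B_2$, and join $B_i$ completely to $A_i$. Join one vertex $u\in A_1\setminus\{v\}$ to all of $A_2\setminus\{v\}$.

This graph is the union of two bipartite graphs, with sides $(A_1,B_1)$ and $(A_2,B_2\cup\{u\})$, which share only $u$ and $v$. A cycle inside one of them has length at most $2K$, and a cycle using both is odd. So there is no $C_{2K+2}$. The number of $(2K+1)$-cycles is at least
$$(1-o(1))\Big(\frac n2\Big)^K\sum_{i=1}^{K-1}(K-2)_{i-1}(K-1)_{K-i}=(1-o(1))\Big(\frac n2\Big)^K(K-1)!\,2^{K-2}.\qquad\square$$

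### Method and tools

Section 2 shows that almost every $r$-cycle has $\ell$ nonconsecutive vertices in one bounded set. A similar reduction appears in [ZW], where it relies on the graph having $O(n)$ edges; our graphs may be dense. Sections 3 and 4 contain the counting inequalities needed for odd cycles. Sections 5 and 6 prove stability and then the exact result, following the outline of [HC].

We use Menger's theorem and the following results.

* **Bondy–Simonovits [BS].** An $n$-vertex $C_{2m}$-free graph has $O(n^{1+1/m})$ edges. As in [LW], it follows that its $t$-th largest degree is $O(nt^{1/m-1})$. To see this, split the vertices other than the top $t$ into at most $n/t$ sets of size at most $t$, and apply the edge bound to each set together with the top $t$.
* **Triangle removal [RS].** For every $\gamma>0$ there is $\varepsilon>0$ such that an $n$-vertex graph with at most $\varepsilon n^3$ triangles can be made triangle-free by deleting at most $\gamma n^2$ edges.
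* **Brégman [B].** A square $0/1$ matrix with positive row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$.
* **Bondy–Chvátal [BC].** If two nonadjacent vertices of an $n$-vertex graph have degree sum at least $n+1$, then joining them does not change whether the graph is Hamilton-connected.

We also use the insertion argument of Liu and Wu [LW].

**(Ins)** *Let $F$ be $C_{K+1}$-free. Let $v_1,\dots,v_c$ be distinct vertices, where $2\le c\le K$, and let $Q_i$ be a clique containing $v_i$ and $v_{i+1}$ (indices mod $c$). Then $|\bigcup_i Q_i|\le K$.*

Indeed, further vertices of $Q_i$ can be inserted between $v_i$ and $v_{i+1}$, so a larger union would give a $C_{K+1}$.

Finally, for $j\le w\le K$,
$$(K)_{j+1}-(w)_{j+1}=(j+1)\sum_{i=w}^{K-1}(i)_j\ \ge\ (j+1)(K-w)(w)_j.\tag{1}$$

## 2. Almost all cycles pass through a bounded set

**Lemma 3.** *Let $r,s$ be as in Theorem 1, and let $G$ be an $n$-vertex $C_s$-free graph.*

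1. *$N(G)=O(n^\ell)$.*
2. *For every $\delta>0$ and large $n$, there is a set $S$ of size $O_\delta(1)$ such that all but $\delta n^\ell$ of the $r$-cycles have $\ell$ pairwise nonconsecutive vertices in $S$.*

Part 1 is due to [GS] and is recovered along the way.

*Proof.* Start with any family of $r$-cycles. By a random partition $V(G)=\bigcup_{i\in\mathbb Z_r}V_i$, pass to a constant proportion $\mathcal F$ whose members have the form $(x_i)_{i\in\mathbb Z_r}$ with $x_i\in V_i$.

Let $E_i$ be the graph of the edges $x_ix_{i+1}$ used by members. It is $C_{2m}$-free, where $2m=s$ for even $s$, and $2m=s-r+2$ for odd $s$. For odd $s$, this is because a $C_{2m}$ in $E_i$ would let us replace one edge of a member by a path of length $s-r+1$. In particular $|E_i|=O(n^{3/2})$.

**Step 1: a determining set of coordinates.** Fix $i$, a coordinate $j\notin\{i,i+1\}$ and $z\in V_j$. Let $\Gamma$ consist of the edges $x_ix_{i+1}$ of the members with $x_j=z$. We claim that $\Gamma$ has no connected subgraph $\Gamma'$ of minimum degree at least $s$.

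If $s$ is odd, take a path of odd length $s-r+1$ in $\Gamma'$. Join its two ends to $z$ along arcs of members, going through disjoint sets of classes. The arcs have total length $r-1$, so we obtain a $C_s$.

If $s$ is even, we use a tree argument in the style of [BS]. By symmetry, assume that the arc from $j$ to $i$ avoiding $i+1$ has length less than $s/2$. Along this arc there is a tree rooted at $z$, with levels in successive classes, whose leaves are the vertices of $\Gamma'$ in $V_i$. Let their last common ancestor be at distance $h$ from them, so $1\le h<s/2$.

Since $\Gamma'$ is connected, some $w\in V_{i+1}$ has $\Gamma'$-neighbours $u,u'$ in different branches below this ancestor. Grow a path of length $s-2h-1$ in $\Gamma'$ from $w$, avoiding $u$ and $u'$. It ends at a leaf $u''$, which we may assume is in a different branch from $u$. The path $uw\cdots u''$ and the tree path of length $2h$ form a $C_s$. This proves the claim.

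Thus each $\Gamma$ can be oriented with out-degrees less than $s$. Number the out-edges at every vertex. By pigeonhole, pass to a constant proportion of $\mathcal F$ in which, for each $(i,j)$, the edge $x_ix_{i+1}$ always has the same direction and number. Then:

> $(*)$ For each $j\notin\{i,i+1\}$, one of the coordinates $x_i,x_{i+1}$ is a function of the other and $x_j$.

Let $X\subseteq\mathbb Z_r$ be a minimal set of coordinates that determines the members of $\mathcal F$. If $X$ contains two consecutive coordinates, then by $(*)$ it contains nothing else, and $|\mathcal F|=O(n^{3/2})$. Otherwise $|X|\le\ell$. This proves part 1.

For part 2, suppose the original family has at least $\delta n^\ell$ members. We will find $\ell$ vertices that lie pairwise nonconsecutively on $\Omega_\delta(n^\ell)$ of them. This suffices: add these vertices to $S$, remove those cycles, and repeat. By part 1 there are $O_\delta(1)$ rounds.

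For large $n$, the set $X$ must consist of exactly $\ell$ pairwise nonconsecutive coordinates. It remains determining when we pass to subfamilies.

**Step 2: fixing a coordinate $i$ with $i-1,i+1\in X$.** We claim that for every $\eta>0$ there is $T\subseteq V_i$ of size $O_\eta(1)$ such that the members with $x_i\notin T$ use at most $\eta n^2$ pairs $(x_{i-1},x_{i+1})$. Each pair extends to at most $n^{\ell-2}$ members. So the claim, with $\eta$ small, lets us keep $\Omega_\delta(n^\ell)$ members on which $x_i$ is constant.

For $v\in V_i$, let $A_v$ and $B_v$ be its neighbourhoods in $E_{i-1}$ and $E_i$. If $m\ge3$, let $T$ contain the $M$ vertices of $V_i$ of largest degree in each of these two graphs. Then
$$\sum_{v\notin T}|A_v||B_v|\le\sum_{v\notin T}\big(|A_v|^2+|B_v|^2\big)=O\Big(n^2\sum_{t>M}t^{-4/3}\Big),$$
which proves the claim for large $M$.

Now let $m=2$, so that $s=r+2$. Two of the sets $A_v$ share at most one vertex, so $\sum|A_v|^2=O(n^2)$. Likewise $\sum|B_v|^2=O(n^2)$. Put $T=\{v:|A_v|>\varepsilon n\}$, which has size $O(\varepsilon^{-2})$.

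Form a tripartite graph on two copies of $V_{i-1}$ and one copy of $V_{i+1}$. Join distinct $x,x'\in V_{i-1}$ if they lie in a common $A_v$ with $v\notin T$. Join $x\in V_{i-1}$ to $z\in V_{i+1}$ if some member uses the pair $(x,z)$.

Consider a triangle $xx'z$ with $x,x'\in A_v$, and a member containing a path $x'v'z$. If $v'\ne v$, substituting $xvx'v'z$ into a member that uses $(x,z)$ gives a $C_{r+2}$. Hence $z\in B_v$. The number of triangles is therefore at most $\sum_{v\notin T}|A_v|^2|B_v|=O(\varepsilon n^3)$.

Given $\gamma>0$, choose $\varepsilon$ so small that deleting at most $\gamma n^2$ pairs, in all their copies, destroys all triangles. Let $g_v$ be the number of deleted pairs inside $A_v$, so $\sum g_v\le\gamma n^2$. For $v\notin T$ and $z\in B_v$, the vertices of $A_v$ still joined to $z$ span only deleted pairs. So there are at most $1+\sqrt{2g_v}$ of them. By Cauchy–Schwarz, the number of pairs used by members with $x_i\notin T$ is at most
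$$\gamma n^2+\sum_{v\notin T}|B_v|\big(1+\sqrt{2g_v}\big)=O\big(\sqrt\gamma\,n^2+n^{3/2}\big).$$
This proves the claim.

Fix all such coordinates in turn. If $r$ is even, there are $\ell$ of them and we are done.

**Step 3: odd $r$.** We have fixed $\ell-1\ge1$ coordinates. Consider the remaining arc $y,x,x',y'$, where $y$ and $y'$ are in positions of $X$. Apply Step 1 with $j$ a fixed coordinate. It shows that the edges $yx$ and $x'y'$ take $O(n)$ values and that, say, $x$ is a function of $x'$.

Let $a_v$ and $b_v$ count the values of $yx$ and of $x'y'$ among the members with $x=v$. Then $\sum a_v=O(n)$ and $\sum b_v=O(n)$, and at most $a_vb_vn^{\ell-2}$ members have $x=v$. The values $v$ with $a_v\le\varepsilon n$ account for $O(\varepsilon n^\ell)$ members, and there are $O(1/\varepsilon)$ other values. So we can fix $x$ as well. $\square$

## 3. Alternating paths

The next lemma is a local version of the Erdős–Gallai theorem. Its proof adapts the permutation argument in the proof of the Erdős–Sós conjecture found by GPT-6 Astra; see [AB, RiS].

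**Lemma 4.** *Let $A_1,A_2$ be vertex sets in a graph, not necessarily disjoint. For $v\in A_i$, let $p_i(v)$ be the maximum length of a path from $v$ whose vertices lie alternately in $A_i$ and $A_{3-i}$. Then the number $D$ of adjacent ordered pairs in $A_1\times A_2$ satisfies*
$$2D\le\sum_{v\in A_1}p_1(v)+\sum_{v\in A_2}p_2(v).$$

*Proof.* A *state* consists of an ordering $v_1,\dots,v_n$ of all vertices, a side $i\in\{1,2\}$, and a position $t$ such that $v_1\in A_i$, $v_t\in A_{3-i}$ and $v_1v_t$ is an edge. There are $2D(n-1)!$ states.

Given a state, exchange $v_1$ and $v_t$ and switch the side; this gives another state. Then lower $t$ to the next position that gives a state, if there is one. The resulting partial map is injective and decreases $t$, so it splits the states into chains.

A state starts a chain only if its position is the largest possible for its ordering and side. So each ordering and side start at most one chain. The edges $v_1v_t$ along a chain form an alternating path from the initial first vertex, because a vertex moved to position $t$ is never touched again. A chain starting with first vertex $v$ and side $i$ therefore has at most $p_i(v)$ states. Summing over orderings and sides proves the lemma. $\square$

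## 4. Paths through a family of cliques

Let $(Q_y)_{y\in Y}$ be cliques of a graph $F$, not necessarily distinct, and let $j=|Y|$. A *$Y$-path* is a sequence
$$v_0\,y_1\,v_1\,y_2\cdots v_{j-1}\,y_j\,v_j$$
in which $y_1,\dots,y_j$ is an ordering of $Y$, the vertices $v_i$ are distinct, and $v_{i-1},v_i\in Q_{y_i}$. A *stub* is defined in the same way, but has no final vertex $v_j$.

The rest of this section is needed only for part (c). Suppose that $F$ is $C_{K+1}$-free, so that $|Q_y|\le K$. Suppose also that we are given numbers $p(y,v)\ge0$, for $v\in Q_y$, such that:

* **(P1)** $p(y,v)\le2(K-|W|)+1$ if $W=Q_y$. The same holds if $|Q_y|\ge2$, $Q_y\subseteq W$, $|W|\le K$ and $F[W]$ is Hamilton-connected.
* **(P2)** $p(y,v)=0$ if $|Q_y|=K$.

Give a stub the weight
$$|Q_{y_j}\setminus\{v_0,\dots,v_{j-1}\}|+p(y_j,v_{j-1}).$$
By (P1), this is at most $2K-|Q_{y_j}|$. Let $\alpha(Y,v)$ be the number of $Y$-paths starting at $v$. Let $\beta(Y,v)$ be the total weight of the stubs starting at $v$, and let $\mu(Y)=\sum_v\beta(Y,v)$. Clearly $\alpha\le\beta$.

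Put $k=K-1$ and $f(j)=j!\,(k)_j=\prod_{i=1}^j i(K-i)$. For $a+b\le k$,
$$\frac{f(a+b)}{f(a)f(b)}=\prod_{i=1}^{k-a-b}\frac{(a+i)(b+i)}{i(a+b+i)}\ge1.\tag{2}$$

**Proposition 5.** *If $K$ exceeds an absolute constant and $1\le j\le K-1$, then*
$$\alpha(Y,v)\le f(j)\quad\text{and}\quad\beta(Y,v)\le3f(j)\quad\text{for all }v.$$
*If $j\ge2$, then also $\mu(Y)\le Kf(j)$. Equality in this last bound forces all the $Q_y$ to be the same set $Q$, where either $|Q|=K$, or $j=2$ and $|Q|=K-1$.*

*Proof.* Suppose this fails for arbitrarily large $K$. For each such $K$, take a counterexample with $j$ minimum. Limits refer to this sequence, and we pass to subsequences freely. The case $j=1$ is immediate, so $j\ge2$. A stub must exist.

**Step 1: cut vertices.** Let $I$ be the incidence graph between $Y$ and $V(F)$. Suppose that, for some vertex $z$ of $I$, the set $Y\setminus\{z\}$ meets more than one component of $I-z$. A stub is a path in $I$ covering $Y$, so $Y\setminus\{z\}$ splits into exactly two parts $Y_1,Y_2$, of sizes $j_1,j_2\ge1$. Every stub visits one part, then $z$, then the other part. Its first vertex determines which part comes first.

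If $z\in V(F)$, minimality and (2) give the bounds on $\alpha$ and $\beta$. Reading a stub outwards from $z$ gives
$$\mu(Y)\le\alpha(Y_1,z)\beta(Y_2,z)+\alpha(Y_2,z)\beta(Y_1,z)\le6f(j)<Kf(j).$$

If $z\in Y$, there are at most $k=f(1)$ choices for the vertex following $z$, so the bounds on $\alpha$ and $\beta$ again follow. The two neighbours of $z$ on a stub come from two fixed disjoint subsets of $Q_z$, giving at most $K^2/4$ choices. Since $f(j_1+1)\ge2(K-2)f(j_1)$,
$$\mu(Y)\le2\cdot\frac{K^2}4\cdot3f(j_1)f(j_2)\le\frac{3K^2}{4(K-2)}f(j)<Kf(j).$$

So there is no such $z$. By Menger's theorem, any two elements of $Y$ lie on a common cycle of $I$. By (Ins),
$$|Q_y|\ge2\quad\text{and}\quad|Q_y\cup Q_{y'}|\le K\qquad\text{for all }y,y'\in Y.$$

**Step 2: a core.** Let $Q^*$ be a largest clique of the family, and put $q=|Q^*|$ and $g=K-q$. Let $W$ be the union of $Q^*$ and all the $Q_y$ of size at least $g+3$. We claim that $w:=|W|\le K$ and that $F[W]$ is Hamilton-connected.

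Start with $Q^*$ and add these cliques one at a time. Suppose the current union $W'$ has both properties. The next clique $Q$ has at most $g$ vertices outside $Q^*$, so it has at least two in $W'$. If $|W'\cup Q|>K$, a Hamilton path of $F[W']$ between these two closes through $Q\setminus W'$ to a $C_{K+1}$. So $|W'\cup Q|\le K$.

In $F[W'\cup Q]$, the vertices of $Q^*$ have degree at least $q-1$, and all others have degree at least $g+2$. By Bondy–Chvátal we may join $Q^*$ to all other vertices. The other vertices then have degree at least $q\ge g+3$, so we may join them to each other too. The graph becomes complete, which proves the claim.

Call $y$ *small* if $Q_y\not\subseteq W$; then $|Q_y|\le g+2$. Let $b$ be the number of small elements.

**Step 3: the case $b=0$.** Clearly $\alpha(Y,v)\le f(j)$. There are at most $j!(w-1)_{j-1}$ stubs from each vertex of $W$. Each has weight at most $w-j+2(K-w)+1\le3(K-j)$, so $\beta(Y,v)\le3f(j)$.

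If $w<K$, then (1) gives
$$\mu(Y)\le j!\big[(w)_{j+1}+(2(K-w)+1)(w)_j\big]\le j!\,(K)_{j+1}=Kf(j).$$
Equality requires $j=2$, $w=K-1$ and $Q_y=W$ for all $y$.

Now let $w=K$. If all $Q_y=W$, then $\mu(Y)=Kf(j)$ by (P2). Otherwise choose $u_y\in W\setminus Q_y$ for every $y$ with $Q_y\ne W$. By (P1) and (P2), $\mu(Y)$ is at most the number of $Y$-paths plus the number of stubs ending in such a $y$.

Let $\Omega$ be the set of all $Kf(j)$ sequences $v_0y_1\cdots y_jv_j$ formed from an ordering of $Y$ and distinct $v_i\in W$, ignoring the incidence conditions. Map a stub ending in such a $y$ to a non-path in $\Omega$ as follows.

* If $u_y$ is not on the stub, append it.
* Otherwise, reverse the part after $u_y$ and append any unused vertex of $W$.

The stub can be recovered from the position of the first failed incidence, so the map is injective. Since $j\ge2$, its image contains no sequence beginning $v\,y\,u_y$ with $v\in Q_y$. Hence $\mu(Y)<Kf(j)$.

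So in our counterexamples $b\ge1$.

**Step 4: the cost of small elements.** Put $\lambda=2e(g+2)/k$. We claim that if $Y'\subseteq Y$ has $h\ge1$ elements, of which $c$ are small, then
$$\alpha(Y',v)\le(c+1)^2\lambda^cf(h).\tag{3}$$
If $c=h$, this follows from $\alpha(Y',v)\le h!(g+2)^h$ and $(k)_h\ge(k/e)^h$.

If $c<h$, every $Y'$-path visits $W$. Consider the paths from $v$ with exactly $u$ vertices outside $W$. We have $u\le c$: charge each such vertex to the adjacent element of $Y'$ in the direction of a fixed vertex of $W$ on the path.

Let $R(y)$ be the vertex following $y$. To specify $R$, first choose the small elements with $R(y)\notin W$; there are $u$ of them if $v\in W$, and $u-1$ otherwise. Then choose $R$ on the small elements, and finally on the others. This gives at most
$$\binom{c+1}{u}(g+2)^c\,(k-c+u)_{h-c}$$
maps $R$.

Given $R$, the path is determined by a cyclic order of the $h+1$ objects in $\{v\}\cup Y'$. Each of the $u$ objects whose vertex ($v$ or $R(y)$) is outside $W$ must be followed by a small element or by $v$. So there are at most $(c+1)_u(h-u)!$ orders. By (2),
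$$(k-c+u)_{h-c}(h-u)!=\frac{f(h-u)}{(k)_{c-u}}\le\frac{f(h)}{u!\,(k)_u(k)_{c-u}}.$$
Using $\binom{c+1}u\le(c+1)\binom cu$ and $\binom ci/(k)_i\le(c/k)^i/i!$, we obtain
$$\frac{\alpha(Y',v)}{f(h)}\le(c+1)^2(g+2)^c\sum_{u=0}^c\frac{\binom cu\binom c{c-u}}{(k)_u(k)_{c-u}}\le(c+1)^2(g+2)^c\frac{(2c/k)^c}{c!}.$$
This proves (3).

A stub has at most $b$ vertices outside $W$. So if its last element is not small, its weight is at most $2(K-j+b)+1\le3(b+1)(K-j)$. In any case its weight is at most $2K$.

Apply (3) to $Y$ and to the sets $Y\setminus\{y\}$. To bound $\mu$, read each stub backwards from $v_{j-1}\in Q_{y_j}$. Since $f(j)=j(K-j)f(j-1)\ge kf(j-1)$, we get
$$\frac{\alpha(Y,v)}{f(j)}\le(b+1)^2\lambda^b,\qquad\frac{\beta(Y,v)}{f(j)}\le3(b+1)^3\lambda^b+\frac{2K}kb^3\lambda^{b-1},\qquad\frac{\mu(Y)}{Kf(j)}\le4(b+1)^3\lambda^b.\tag{4}$$

If $\lambda\to0$, then (4) shows that we have no counterexample. So we may assume that $q\le(1-\eta)K$ for a fixed $\eta\in(0,1/2)$.

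If $j$ is bounded, then $f(j)\sim j!K^j$. Trivially $\alpha\le j!q^j$ and $\beta\le2Kj!q^{j-1}$. Also $\mu\le K^2j!q^{j-1}$, because $|Q|(2K-|Q|)\le K^2$. These bounds again give a contradiction. Hence we may assume that $j\to\infty$.

**Step 5: an entropy bound.** The cliques cover at most $jK$ vertices. So, whichever assertion fails, some $v$ has $\beta(Y,v)\ge f(j)/j$. Since $\beta(Y,v)\le2K\sum_y\alpha(Y\setminus\{y\},v)$, some $Y'\subset Y$ of size $h=j-1$ satisfies
$$\alpha(Y',v)\ge f(h)/(3j^2).\tag{5}$$

For a map $R$ arising from a $Y'$-path from $v$, put
$$d_y=|Q_y\cap R(Y')|,\qquad t_y=|Q_y\setminus(R(Y')\cup\{v\})|.$$
Thus $1\le d_y\le h$ and $d_y+t_y\le q$.

Given $R$ and the first element $y_1$, a path is determined by matching every other $y$ to its preceding vertex in $Q_y\cap R(Y')$, and $y_1$ to the leftover vertex. Apply Brégman's theorem with an all-ones row for $y_1$. It shows that at most $h^2\prod_y(d_y!)^{1/d_y}$ paths have a given $R$.

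Next we use a random order, as in Radhakrishnan's proof [R] of Brégman's theorem. Go through $Y'$ in a uniformly random order. Assign to each $y$ a uniformly random unused vertex of $Q_y\setminus\{v\}$, stopping if there is none. For a fixed order, a given $R$ is produced with probability $\prod_y1/n_y$, where $n_y$ is the number of options for $y$. For fixed $R$ and a random order, $n_y$ is uniform on $\{t_y+1,\dots,t_y+d_y\}$. Jensen's inequality gives
$$\sum_R\exp\Big(-\sum_y\frac1{d_y}\sum_{i=1}^{d_y}\log(t_y+i)\Big)\le1.$$

Put $\varphi(d,t)=\frac1d\sum_{i=1}^d\log\big(i(t+i)\big)$. The last two estimates give $\alpha(Y',v)\le h^2\max_R\exp\sum_y\varphi(d_y,t_y)$. By (5), some $R$ satisfies
$$\frac1h\sum_{y\in Y'}\varphi(d_y,t_y)\ge\varphi_0-o(1),\qquad\text{where }\varphi_0=\frac{\log f(h)}h=\varphi(h,k-h).\tag{6}$$

**Step 6: contradicting (6).** Suppose first that $q\le5K/6$. For $d+t\le q$ we have
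$$\varphi(d,t)\le\frac1d\sum_{i=1}^d\log\big(i(q+1-i)\big).$$
If $h\le K/2$, then $i(K-i)$ is increasing for $i\le h$, and $(q+1-i)/(K-i)\le q/k$. So every $\varphi(d_y,t_y)$ is at most $\varphi_0+\log(q/k)$, contradicting (6).

If $h>K/2$, the AM–GM inequality gives
$$e^{\varphi(d,t)}\le\frac{(d+1)(3q+2-2d)}6\le\frac{(3q+4)^2}{48}\le\Big(\frac{25}{192}+o(1)\Big)K^2.$$
On the other hand, the sequence $i(K-i)$ is symmetric and unimodal, so $e^{\varphi_0}\ge f(k)^{1/k}\ge(k/e)^2$. Since $25/192<e^{-2}$, this also contradicts (6).

Hence $q>5K/6$, and $\lambda<0.91$ for large $K$. By (4), $b$ is bounded. For non-small $y$ we have $t_y\le|W\setminus R(Y')|\le K-h+b$.

Let $L(x,z)=\int_0^1\log((1-\tau)x+\tau z)\,d\tau$, which is increasing in both variables. Comparing sums with integrals gives, for non-small $y$,
$$\varphi(d_y,t_y)\le\frac{\log h!}h+L\big(K-h+b+1,\,(1-\eta)K+1\big),\qquad\varphi_0\ge\frac{\log h!}h+L(k-h,k).$$
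We have $L(Kx,Kz)=\log K+L(x,z)$. On the compact set $[0,2]\times[1/2,2]$, the function $L$ is continuous and strictly increasing in $z$. Hence there is a fixed $\eta'>0$ such that, for large $K$, every non-small $y$ has $\varphi(d_y,t_y)\le\varphi_0-\eta'$.

Each of the boundedly many small $y$ has $\varphi(d_y,t_y)\le\frac1h\log h!+\log K\le\varphi_0+2$. Since $h\to\infty$, this contradicts (6). $\square$

Fix $s_0$ so that, in case (c), Proposition 5 applies and $K\ge10$.

## 5. Stability

**Proposition 6.** *Let $r,s$ be as in Theorem 1, let $\gamma>0$, and let $n$ be large. Suppose that $G$ is an $n$-vertex $C_s$-free graph with $N(G)\ge N(H_{n,s})$. Then some $K$-set $A$ has at least $(1-\gamma)n$ common neighbours. If $r$ is odd, $A$ can be taken to be a clique.*

*Proof.* Take $\delta$ small and let $S$ be given by Lemma 3. In case (c), add to $S$ all vertices of degree at least $n/20$. There are $O(1)$ of them by the Bondy–Simonovits degree bound.

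The *type* of $y\notin S$ is $Q_y=N_G(y)\cap S$. A type is *frequent* if at least $s$ vertices have it. Let $T$ be the set of vertices of frequent type, so $|V(G)\setminus T|=O_\delta(1)$.

Let $F$ be the graph on $S$ obtained by putting a clique on each frequent type. When building an $s$-cycle in $G$, we may *subdivide* any edge of $F$: replace it by a path of length two whose middle vertex is outside $S$ and not otherwise used. In particular, $F$ is $C_{K+1}$-free if $s$ is even.

For $a,b\in S$ and $y\in N_G(b)\setminus S$, let $p(y;a,b)$ be the maximum length of a path from $y$ in $G-S$ whose vertices lie alternately in $N_G(b)$ and $N_G(a)$.

**Step 1: (P1) and (P2) in case (c).** For $y\in T$, put $p(y,b)=\max_ap(y;a,b)$. Let $W$ be as in (P1), put $i=K+1-|W|$, and suppose that $p(y,b)\ge2i$. Then there is a path $yx_1\cdots x_{2i}$ in $G-S$ with $x_{2i}$ adjacent to $b$.

If $W=\{b\}$, this path and $b$ form a $C_s$. Otherwise choose $b'\in Q_y\setminus\{b\}$. The path $b'yx_1\cdots x_{2i}b$, together with a subdivided Hamilton path of $F[W]$ from $b$ to $b'$, forms a $C_s$. So (P1) holds.

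Now fix a frequent type $Q$ of size $K$ and a vertex $a\in S$. Suppose that four vertices $y$ of type $Q$ each have a neighbour $x(y)\in N_G(a)\setminus S$. These neighbours are distinct, since $p\le1$ by (P1). So two of the edges, say $yx$ and $y'x'$, are disjoint.

Choose distinct $b,b'\in Q\setminus\{a\}$. Close the path $byxax'y'b'$ by a subdivided path on $K-1$ vertices of $Q\setminus\{a\}$. The resulting cycle has length $6+2(K-2)=s$, a contradiction. Thus (P2) holds after deleting $O_\delta(1)$ vertices from $T$. We delete them and keep $F$ unchanged.

**Step 2: reduction to stubs.** For an $\ell$-set $Y\subseteq T$, define an integer $m(Y)$ as follows. If $r$ is even, it is the number of stubs with $v_0\in Q_{y_\ell}$. If $r$ is odd,
$$m(Y)=\sum_{\text{stubs}}\Big(\big|(Q_{y_\ell}\cap N_G(v_0))\setminus\{v_0,\dots,v_{\ell-1}\}\big|+p(y_\ell;v_0,v_{\ell-1})\Big).$$
We claim that
$$\kappa N(G)\le\sum_Ym(Y)+\kappa\delta n^\ell+O_\delta(n^{\ell-1}).\tag{7}$$

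For even $r$, all but $\delta n^\ell+O_\delta(n^{\ell-1})$ cycles alternate between $S$ and $T$, and each of these is counted $2\ell$ times.

For odd $r$, all but $\delta n^\ell$ cycles consist of a path $P=v_0y_1v_1\cdots y_{\ell-1}v_{\ell-1}$ with all $v_i\in S$, closed by a path $v_{\ell-1}yxv_0$.

In $G-V(P)$, every path alternating between $N_G(v_0)$ and $N_G(v_{\ell-1})$ has length less than $s$. Otherwise a subpath of length $s-2$ (for even $s$) or $s-r+1$ (for odd $s$) would close to a $C_s$. By Lemma 4, each $P$ has $O(n)$ closings. So we may discard $O_\delta(n^{\ell-1})$ cycles and assume that all the $y_i$, and at least one of $x,y$, lie in $T$.

If one of $x,y$ lies in $S$, the cycle is counted twice by the first terms in $\sum_Y m(Y)$.

Otherwise the cycle arises from two oriented paths $P$. Lemma 4, applied in $G-S$, bounds the number of such closings of $P$ by
$$\frac12\sum_{y\in N_G(v_{\ell-1})\setminus S}p(y;v_0,v_{\ell-1})+\frac12\sum_{x\in N_G(v_0)\setminus S}p(x;v_{\ell-1},v_0).$$
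After summing over oriented $P$, the two halves are equal by reversal. Each $p$ here is less than $s$ by the argument above, since the $y_i$ can be replaced by other vertices of the same type. So the terms with $y\notin T$ or $y\in V(P)$ contribute $O_\delta(n^{\ell-1})$. The remaining terms are the second terms in $\sum_Y m(Y)$. This proves (7).

**Step 3: the bound $m(Y)\le\ell!\,\Lambda$.** Put $U=\bigcup_{y\in Y}Q_y$ and $w=|U|$, and assume that $m(Y)>0$.

*Case (a).* By (Ins), $w\le K$. Hence $m(Y)\le\ell!(K)_\ell$, with equality only if $w=K$ and all $Q_y=U$.

*Case (b).* Take a stub and an integer $c$ with $\ell\le c\le\min(w,K)$. We can add to the stub any $c-\ell$ further vertices of $U$. A vertex of $Q_{y_i}$ is inserted between $v_{i-1}$ and $v_i$ if $i<\ell$, and after $v_{\ell-1}$ if $i=\ell$. Subdividing gives a path of length $2c-1$ in $G$ from $v_0$ to $y_\ell$.

Take $c=\min(w,K)$. If $p(y_\ell;v_0,v_{\ell-1})\ge2(K-c)+1$, this path closes to a cycle of length $2K+1=s$. So $p(y_\ell;v_0,v_{\ell-1})\le2(K-c)$.

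If $w>K$, all the $p$-terms therefore vanish. Since $m(Y)>0$, some stub then has an unused vertex $x\in Q_{y_\ell}\cap N_G(v_0)$. Take the path above with $c=K$, avoiding $x$, and close it through $x$. This again gives a $C_s$. So $w\le K$, and (1) gives
$$m(Y)\le\ell!\big[(w)_{\ell+1}+2(K-w)(w)_\ell\big]\le\ell!\,(K)_{\ell+1}.$$
Since $\ell+1>2$, equality forces $w=K$, all $Q_y=U$, and $U$ to be a clique of $G$.

*Case (c).* Here $\ell\le K-1$, so Proposition 5 gives $m(Y)\le\mu(Y)\le\ell!(K)_{\ell+1}$. If equality holds, all the $Q_y$ equal one set $Q$. If $|Q|=K$, then $Q$ is a clique of $G$, by (P2) and the definition of $m$. Otherwise $\ell=2$ and $|Q|=K-1$. In that case (P1) shows that equality requires $p(y;a,b)=3$ for all $y\in Y$ and all distinct $a,b\in Q$.

**Step 4: conclusion.** We have $\kappa N(G)\ge\Lambda n^\ell-O(n^{\ell-1})$. By (7) and integrality, all but $O(\delta n^\ell)$ sets $Y$ attain equality in Step 3. The implied constant depends only on $r$ and $s$.

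By averaging, there is $y_0\in T$ such that all but $O(\delta n)$ vertices lie in an equality set together with $y_0$. They all have type $A:=Q_{y_0}$. If $|A|=K$, we are done by taking $\delta$ small.

Otherwise we are in case (c) with $|A|=K-1$. At least $n/2$ vertices of type $A$ have, for every $a\in A$, a neighbour in $N_G(a)\setminus S$. Fix distinct $a,a'\in A$. Vertices outside $S$ have degree less than $n/20$, so we can greedily choose four disjoint edges $y_ix_i$ in $G-S$, where each $y_i$ has type $A$, $x_1,x_2\in N_G(a)$ and $x_3,x_4\in N_G(a')$.

Order $A$ cyclically with $a$ and $a'$ nonconsecutive. Use these four edges to join the four consecutive pairs containing $a$ or $a'$ by paths of length three. Subdivide the other consecutive pairs. The cycle has length $2(K-1)+4=s$, a contradiction. $\square$

## 6. Proof of Theorem 1

Let $G$ be extremal, and take $A$ from Proposition 6 with $\gamma$ sufficiently small. Let $B$ be the common neighbourhood of $A$. Put $Z=V(G)\setminus(A\cup B)$ and $t=|Z|\le\gamma n$. Implied constants below depend only on $r$ and $s$.

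If $s$ is odd, $G[B]$ has no edge. If $s$ is even, it has at most one edge. Otherwise we could build an $s$-cycle through all of $A$.

Any two vertices of $B$ are joined by a path of length $s-2$ inside $A\cup B$; for odd $s$ this uses an edge of the clique $A$. So each vertex of $Z$ has at most one neighbour in $B$.

If $t=0$, then $G$ is a subgraph of $H_{n,s}$. Every edge of $H_{n,s}$ lies in an $r$-cycle, so extremality gives $G=H_{n,s}$. Suppose then that $t\ge1$. We show that $N(G)<N(H_{n,s})$.

Let $G_0$ be the graph on $V(G)$ whose edges are all the pairs meeting $A$.

**Cycles of $G_0$ missing from $G$.** Every $z\in Z$ misses an edge $za$ with $a\in A$. In $G_0$, this edge lies in $\frac{2\ell\Lambda}{\kappa K}(|B|)_{\ell-1}$ cycles of length $r$ whose vertices outside $A$ are $z$ and $\ell-1$ vertices of $B$. So the number of missing cycles is at least
$$t\Big(\frac{2\ell\Lambda}{\kappa K}-O(\gamma)\Big)n^{\ell-1}.\tag{8}$$

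**Cycles of $G$ not in $G_0$.** Call these $r$-cycles *extra*; each contains an edge of $G-A$. Let $X$ consist of $Z$ and the vertices of $B$ that have a neighbour outside $A$. Then $|X|\le2t+2$, and every edge of $G-A$ lies inside $X$.

An extra cycle with no $A$–$B$ edge lies in $A\cup X$. By Lemma 3 there are $O(t^\ell)$ of these.

Suppose an extra cycle $C$ has an edge $ab$ with $a\in A$ and $b\in B$, and let $c=|V(C)\cap A|$. An unused $a'\in A$ can be inserted by replacing $ab$ with $ab'a'b$, for a new $b'\in B$. If $A$ is a clique, we may use $aa'b$ instead.

Repeating this gives cycles of all lengths from $r$ to $r+2(K-c)$ that have the parity of $r$. In case (c) it gives all lengths in this range. Hence $r+2(K-c)<s$. It follows that $C$ has at most $\ell$ vertices outside $A$ in cases (a) and (b), and at most $\ell+1$ in case (c).

The extra cycles with at most $\ell$ vertices outside $A$ number $O(t^2n^{\ell-2})=O(\gamma tn^{\ell-1})$, because two of those vertices lie in $X$. In cases (a) and (b), comparison with (8) now gives $N(G)<N(G_0)\le N(H_{n,s})$.

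**Case (c).** An *ear* is a path of length at least two with distinct ends in $A$ and all inner vertices outside $A$. Two vertices of $A$ are joined inside $A\cup B$ by paths of every length from $1$ to $2K-2$, avoiding any given $s$ vertices of $B$. So no ear has length between $4$ and $s-1$.

Let $D$ be the number of ears of length three. We claim that
$$D\le K(K-1)+t(K-1)(K-2).\tag{9}$$
Let $\Gamma$ be the graph of their middle edges. The ends of a path of length two or three in $\Gamma$ must have the same single neighbour in $A$, since there is no ear of length four or five. Two adjacent vertices of $\Gamma$ cannot have this property. Hence $\Gamma$ has no triangle and no path of length three, so it is a star forest. Moreover, in a star with at least two edges, each leaf has exactly one neighbour in $A$.

Consider the edges of $\Gamma$ that have a leaf end with at most $K-2$ neighbours in $A$. Such an end lies in $Z$, so there are at most $t$ of these edges. Each is the middle edge of at most $(K-2)(K-1)$ ears.

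Every other edge of $\Gamma$ is isolated, and both its ends have at least $K-1$ neighbours in $A$. Two such edges would give two disjoint ears of length three, which extend through all of $A$ to a $C_{2K+2}$. So there is at most one such edge, and it is the middle edge of at most $K(K-1)$ ears. This proves (9).

A cycle with $\ell$ vertices in $A$ and $\ell+1$ outside contains an ear of length at least three, and hence one of length exactly three. If another of its outside vertices lies in $X$, there are $O(t^2n^{\ell-2})$ possibilities for the cycle. Otherwise the rest of the cycle alternates between $A$ and $B$. With $\theta=(K-2)_{\ell-2}$, the total number of extra cycles is therefore at most
$$D\theta n^{\ell-1}+O(\gamma tn^{\ell-1}).$$

The coefficient in (8) is
$$\frac{2\ell\Lambda}{\kappa K}=\ell(K-\ell)(K-1)\theta\ge(K-1)^2\theta.$$
The extra edge of $H_{n,s}$ gives
$$N(H_{n,s})\ge N(G_0)+K(K-1)\theta n^{\ell-1}-O(n^{\ell-2}).$$
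Combining these estimates with (9),
$$N(H_{n,s})-N(G)\ge t\big((K-1)\theta-O(\gamma)\big)n^{\ell-1}>0.$$
This contradicts the extremality of $G$ and completes the proof. $\square$
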